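\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}

\numberwithin{equation}{thm}
\def\a{\mathfrak{a}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\ltp{\mathrm{(LTP)}}
\def\m{\mathfrak{m}}
\def\Min{\operatorname{Min}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\rtp{\mathrm{(RTP)}}
\def\spec{\operatorname{Spec}}
\def\tpp{\mathrm{(TPP)}}
\def\tr{\operatorname{tr}}
\def\V{\mathcal{V}}

\begin{document}
\title{Domains whose trace ideals are radical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $R$ be an integral domain, not necessarily noetherian.
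A question going back to Lucas and to Kabbaj, Lucas and Mimouni asks whether all trace ideals of $R$ are radical as soon as all primary trace ideals are prime.
We prove that they are, so that the three trace properties RTP, TPP and LTP coincide.
The proof rests on a primary decomposition theorem for faithful trace ideals of commutative rings.
We also show that the complete integral closure of a domain with these properties is a Pr\"ufer domain of finite character and dimension at most one, and we classify such domains in dimension one.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the class of integral domains with the \emph{radical trace property}, that is, those whose trace ideals are all radical.
Anderson, Huckaba and Papick \cite{AHP} observed that every proper trace ideal of a valuation domain is prime.
Fontana, Huckaba and Papick \cite{FHP} studied the domains which behave in this way, and Heinzer and Papick \cite{HP} introduced the radical trace property.
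Two formally weaker conditions, which can be checked on primary ideals, came later: the property TPP of Lucas \cite{Lu} and the property LTP of Kabbaj, Lucas and Mimouni \cite{KLM1}.

Whether these three properties differ has been asked since their introduction.
They are known to agree for Pr\"ufer domains, for Mori domains (in particular, noetherian ones) and for domains of dimension one \cite{Lu,KLM1}.
The general question is recorded as open by Lucas and Mimouni \cite{LM}, and to our knowledge it has remained so.
Our first theorem settles it for all domains.

\begin{thm}\label{A}
The following conditions on an integral domain $R$ are equivalent.
\begin{enumerate}[\rm(1)]
\item
$\rtp$ Every trace ideal of $R$ is radical.
\item
$\tpp$ The trace of every nonzero primary ideal is either a prime ideal or $R$.
\item
$\ltp$ One has $IR_\p=\p R_\p$ for every trace ideal $I$ and every minimal prime $\p$ of $I$.
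\item
Every primary trace ideal of $R$ is prime.
\item
One has $x\in I+x^2(I:I)$ for every nonzero trace ideal $I$ and every $x\in R$.
\end{enumerate}
\end{thm}

The difficulty is that an ideal of a non-noetherian ring need not be an intersection of primary ideals, so that condition (4) seems to say nothing about embedded components.
We overcome it with the following decomposition theorem, in which zerodivisors are allowed.
Neither of its two hypotheses can be omitted.

\begin{thm}\label{B}
Let $I$ be a faithful trace ideal of a commutative ring $R$.
Assume that, for each prime ideal $\p$, the $\p$-primary trace ideals containing $I$ satisfy the descending chain condition.
Then $I$ is an intersection of primary trace ideals.
\end{thm}

Our approach is taken from Kobayashi and Takahashi \cite{KT}, who classify the noetherian local rings in which each ideal is isomorphic to a trace ideal.
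They attach to a trace ideal $I$ the ring $S=I:I=R:I$, build test modules from $S$, and apply to those modules the hypothesis made on all ideals.
Our test objects are the contractions of ideals of $S$.
For domains, the fact that such a contraction is a trace ideal if it contains $I$ goes back to Kabbaj, Lucas and Mimouni \cite{KLM2}.
So does the observation that, under $\ltp$, comparable primes of $S$ containing $I$ have the same contraction; our Lemma \ref{chain} refines it.
The step which settles the question is to decompose $I$ along the maximal ideals of $S/I$, rather than along the primes of $R$.

We then turn to the structure of these domains.
Here the two-generated test modules $R+Rz$, which are also used in \cite{KT}, serve to separate valuations.

\begin{thm}\label{C}
Let $R$ be a domain satisfying the conditions of Theorem \ref{A}.
\begin{enumerate}[\rm(1)]
\item
A nonzero ideal is a trace ideal if and only if it is radical and none of its minimal primes is invertible.
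\item
Every finitely generated ideal has finitely many minimal primes.
If $R$ has the ascending chain condition on prime ideals, then $\spec R$ is noetherian.
\item
The complete integral closure of $R$ is a Pr\"ufer domain of finite character and dimension at most one.
\end{enumerate}
\end{thm}

For prime ideals, (1) is essentially in \cite{KLM1}.
Assertion (2) is known for Pr\"ufer domains \cite{HP,Lu}, and (3) for noetherian and Mori domains \cite{FHP,HP,G}.
Together, the theorems extend the noetherian and Mori classifications in those papers to all domains of dimension one.

\begin{cor}\label{D}
A domain $R$ of dimension one satisfies $\rtp$ if and only if both of the following hold.
\begin{enumerate}[\rm(a)]
\item
$R$ has finite character.
\item
For each maximal ideal $\m$, with $M=\m R_\m$, the ring $S=M:M$ is a semilocal Pr\"ufer domain of dimension one, and $M\n=M$ for every nonprincipal maximal ideal $\n$ of $S$.
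\end{enumerate}
\end{cor}

Section 2 sets up the calculus of trace ideals and the three trace properties.
Section 3 proves Theorems \ref{B}, \ref{A} and \ref{C} and Corollary \ref{D}, in this order.
The proofs use only textbook facts on valuation rings, for which we refer to \cite{Gi}; they do not depend on the papers cited above.

\section{Trace ideals and the radical trace property}

We fix notation first.

\begin{conv}
Rings are commutative with identity, and no chain condition is assumed.
An ideal is \emph{faithful} if its annihilator is zero.
We write $\Min I$ for the set of minimal primes of an ideal $I$, and $IR_\p\cap R$ for the preimage of $IR_\p$ in $R$.
When $R$ is a domain, $K$ is its quotient field, an \emph{overring} is a ring between $R$ and $K$, and colons are formed in $K$.
The \emph{complete integral closure} $R^*$ consists of the elements $w\in K$ with $R:R[w]\ne0$.
A domain has \emph{finite character} if each nonzero element lies in only finitely many maximal ideals.
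\end{conv}

\begin{dfn}
The \emph{trace} $\tr_RM$ of an $R$-module $M$ is the sum of the images of all homomorphisms $M\to R$.
An ideal of this form is a \emph{trace ideal}.
\end{dfn}

The following descriptions are standard, and we use them without further mention.

\begin{rem}\label{basic}
\begin{enumerate}[(1)]
\item
An ideal $I$ is a trace ideal if and only if $f(I)\subseteq I$ for all $f\in\Hom_R(I,R)$, that is, $I=\tr I$.
\item
Let $R$ be a domain and $M$ a nonzero fractional ideal.
Then $\tr M=M(R:M)$.
Hence a nonzero ideal $I$ is a trace ideal if and only if $R:I=I:I$, and an overring $S$ with $R:S\ne0$ has trace $R:S$.
\item
Let $I$ be a nonzero ideal of a domain $R$.
Then $\End_R(I)=I:I\subseteq R^*$, and $R:I\subseteq R_\p$ for every prime $\p$ not containing $I$.
\end{enumerate}
\end{rem}

\begin{proof}
(1) If $I=\tr M$, then each $g\colon M\to R$ maps into $I$, and $fg$ is again a homomorphism $M\to R$.
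Thus $f(I)\subseteq I$.
Conversely, this condition gives $\tr I\subseteq I$, and $I\subseteq\tr I$ always holds.

(2) Each homomorphism $M\to R$ is multiplication by an element of $R:M$.

(3) If $w\in I:I$, then $I\subseteq R:R[w]$.
If $s\in I\setminus\p$, then $R:I\subseteq s^{-1}R\subseteq R_\p$.
\end{proof}

The next proposition supplies our test ideals.

\begin{prop}\label{test}
Let $I$ be a trace ideal of a ring $R$.
\begin{enumerate}[\rm(1)]
\item
For each prime $\p$, the ideal $IR_\p\cap R$ is a trace ideal.
\item
Suppose that $I$ is faithful.
Then $S=\End_R(I)$ is a commutative ring containing $R$, and $I$ is an ideal of $S$.
For each ideal $\a$ of $S$ containing $I$, the contraction $\a\cap R$ is a trace ideal of $R$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $J=IR_\p\cap R$, and take $f\in\Hom_R(J,R)$ and $y\in J$.
Choose $s\notin\p$ with $sy\in I$.
Then $sf(y)=f(sy)\in f(I)\subseteq I$, so $f(y)\in J$.

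(2) As $I$ is faithful, the homotheties embed $R$ in $S$.
For $s,t\in S$ and $i,j\in I$ we have
$$
j\cdot st(i)=st(ij)=s(i)t(j)=ts(ij)=j\cdot ts(i).
$$
Faithfulness gives $st=ts$.
The product of $t$ with the homothety of $i$ is the homothety of $t(i)$, so $I$ is an ideal of $S$.

Put $J=\a\cap R$ and let $f\in\Hom_R(J,R)$.
Since $I$ is a trace ideal contained in $J$, the restriction of $f$ to $I$ is an element $t$ of $S$.
For $y\in J$ and $i\in I$ we have $f(y)i=f(yi)=y\,t(i)$.
This says that $f(y)=yt$ in $S$, and hence $f(y)\in\a\cap R=J$.
\end{proof}

\begin{dfn}
A domain satisfies $\rtp$, $\tpp$ or $\ltp$ if it satisfies condition (1), (2) or (3) of Theorem \ref{A}, respectively.
The unit ideal counts as a radical ideal.
\end{dfn}

\begin{ques}[Lucas; Kabbaj--Lucas--Mimouni]\label{Q}
Are $\rtp$, $\tpp$ and $\ltp$ equivalent?
\end{ques}

We close the section with three known observations, whose proofs are short.

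\begin{rem}\label{easy}
\begin{enumerate}[(1)]
\item
A domain satisfies $\ltp$ if and only if its primary trace ideals are prime.
\item
The property $\rtp$ passes to localizations.
\item
Valuation domains satisfy $\rtp$.
\end{enumerate}
\end{rem}

\begin{proof}
(1) A $\p$-primary ideal $Q$ equals $QR_\p\cap R$, which gives the ``only if'' part.
Conversely, if $I$ is a trace ideal and $\p\in\Min I$, then $IR_\p\cap R$ is a $\p$-primary trace ideal by Proposition \ref{test}(1), and so equals $\p$.

(2) Let $L$ be a nonzero trace ideal of a localization $R'$ of $R$, and put $I=L\cap R$.
Then $L=IR'$ and $R:I\subseteq R':L=L:L$, whence $I(R:I)\subseteq L\cap R=I$.
So $I$ is radical, and therefore so is $L$.

(3) Let $I$ be a nonzero trace ideal with $x^2\in I$ and $x\notin I$.
Then $I\subseteq xR$, so $x^{-1}\in R:I=I:I$.
This gives $x=x^{-1}x^2\in I$, a contradiction.
\end{proof}

\section{Characterization of domains with the radical trace property}

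Our first aim is the decomposition theorem.
The lemma below converts a descending chain in $\End_R(I)/I$ into a chain of primary trace ideals of $R$.

\begin{lem}\label{chain}
Let $I$ be a faithful trace ideal of a ring $R$, and put $B=\End_R(I)/I$.
Let $x\in R$, and suppose that the image of $x^n$ is not in $x^{n+1}B$ for any $n\ge0$.
Then there are a prime $\p$ of $R$ and an infinite chain $Q_1\supsetneq Q_2\supsetneq\cdots$ of $\p$-primary trace ideals containing $I$.
\end{lem}

\begin{proof}
The set $\{x^n(1-xb)\mid n\ge0,\ b\in B\}$ is multiplicatively closed in $B$ and does not contain $0$.
Choose a prime $\q$ of $B$ disjoint from it.
Then the image of $x$ in the domain $D=B/\q$ is a nonzero nonunit.

For $n\ge1$, let $J_n$ be the preimage of $x^nD$ in $R$.
It is a proper ideal containing $I$, and it is a trace ideal by Proposition \ref{test}(2).
Since $J_1^n\subseteq J_n\subseteq J_1$, all the $J_n$ have the same radical.
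Fix $\p\in\Min J_1$ and set $Q_n=J_nR_\p\cap R$.
By Proposition \ref{test}(1), these form a descending chain of $\p$-primary trace ideals containing $I$.

Clearly $x^n\in Q_n$.
If $x^n\in Q_{n+1}$, then the image of $sx^n$ lies in $x^{n+1}D$ for some $s\in R\setminus\p$.
Cancelling $x^n$ in the domain $D$ gives $s\in J_1\subseteq\p$, a contradiction.
Thus $Q_n\ne Q_{n+1}$.
\end{proof}

We can now prove Theorem \ref{B}, with an explicit list of components.

\begin{thm}\label{dec}
Let $I$ be a faithful trace ideal of a ring $R$, and put $B=\End_R(I)/I$.
Assume that, for each prime $\p$, the $\p$-primary trace ideals containing $I$ satisfy the descending chain condition.
Then, for each maximal ideal $\n$ of $B$, the kernel $Q(\n)$ of $R\to B_\n$ is a primary trace ideal, and
$$
I=\bigcap_\n Q(\n).
$$
\end{thm}

\begin{proof}
The ideal $Q(\n)$ is proper, and it is the contraction of an ideal of $\End_R(I)$ containing $I$.
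Hence it is a trace ideal by Proposition \ref{test}(2).

Let $x\in R$.
By Lemma \ref{chain}, there are $n\ge0$ and $b\in B$ with $x^n(1-xb)=0$ in $B$.
In the local ring $B_\n$, one of $x$ and $1-xb$ is a unit.
Therefore $x$ is either a unit or nilpotent in $B_\n$.
Now if $xy\in Q(\n)$ and $y\in R\setminus Q(\n)$, then $x$ is not a unit of $B_\n$, so a power of $x$ lies in $Q(\n)$.
Thus $Q(\n)$ is primary.

Finally, the maps $R/I\to B\to\prod_\n B_\n$ are injective, which gives the displayed equality.
\end{proof}

\begin{cor}\label{ring}
Let $I$ be a faithful trace ideal of a ring $R$.
If all primary trace ideals containing $I$ are prime, then all trace ideals containing $I$ are radical.
\end{cor}

\begin{proof}
A trace ideal containing $I$ is faithful and satisfies the hypothesis of Theorem \ref{dec}.
So it is an intersection of prime ideals.
\end{proof}

In particular, the corollary applies to trace ideals containing a non-zerodivisor, a setting in which the trace properties are studied in \cite{LMc}.

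\begin{rem}
Both hypotheses of Theorem \ref{dec} are needed.

(1) Let $k$ be a field and $R=k[\![x,y]\!]/(xy,y^2)$, with maximal ideal $\m$.
An $\m$-primary ideal surjects onto $R/(y)\cong(x)$ and onto $k\cong(y)$, so its trace contains $\m$.
The only $(y)$-primary ideal is $(y)$.
Thus every primary trace ideal is prime, while the trace ideal $0$ is not radical.

(2) Let $V$ be a valuation domain of dimension two.
Choose $a\ne0$ in its prime of height one, and a nonunit $b$ outside that prime; then $a/b^n\in V$ for all $n$.
The ideal $I=(a,X,Y)$ of $R=V[X,Y]$ is a nonzero trace ideal, since $R:I\subseteq R[1/X]\cap R[1/Y]=R$.
A primary ideal containing $a=b\cdot(a/b)$ contains $a/b$ or some $b^n$, and so contains $a/b$ in either case.
As $a/b\notin I$, the ideal $I$ is not an intersection of primary ideals.
\end{rem}

From here on $R$ is a domain.
One more lemma is needed to include $\tpp$ in the equivalence.

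\begin{lem}\label{max}
Let $R$ satisfy $\rtp$, and let $I$ be a nonzero ideal which is primary or radical.
If $\p\in\Min I$ and $\tr I\nsubseteq\p$, then $\p$ is maximal.
\end{lem}

\begin{proof}
In both cases $I=\bigcap_{\q\in\Min I}(IR_\q\cap R)$.
Let $x\in R\setminus\p$, and put $J=\p+x^2R$ and $L=R:J$.
No member $\q$ of $\Min I$ contains $J$, so $L\subseteq R_\q$ for all such $\q$.
Since $LI\subseteq R$, it follows that $LI\subseteq I$.
Consequently $L\cdot\tr I\subseteq\tr I$.

The ideal $\tr J=\p L+x^2L$ is radical and contains $x^2$, so it contains $x$.
Let $\pi$ be the map from $R_\p$ to its residue field $\kappa$.
Applying $\pi$ gives $\pi(x)^{-1}\in\pi(L)$.
Hence the nonzero ideal $\pi(\tr I)$ of $R/\p$ is stable under multiplication by $\pi(x)^{-1}$ for every $x\notin\p$.
It is therefore equal to $\kappa$, and $R/\p$ is a field.
\end{proof}

Question \ref{Q} now has an affirmative answer.

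\begin{thm}\label{main}
The five conditions of Theorem \ref{A} are equivalent.
In particular, $\rtp$, $\tpp$ and $\ltp$ define the same class of domains.
\end{thm}

\begin{proof}
(1)$\implies$(2):
Let $Q\ne0$ be $\p$-primary.
The radical ideal $\tr Q$ contains $\p$.
If it is not $\p$, then $\p$ is maximal by Lemma \ref{max}, and $\tr Q=R$.

(2)$\implies$(4):
A primary trace ideal is proper and equals its own trace.

(3)$\iff$(4):
This is Remark \ref{easy}(1).

(4)$\implies$(1):
The zero ideal is prime and nonzero ideals are faithful, so Corollary \ref{ring} applies.

(1)$\implies$(5):
By Proposition \ref{test}(2), the ideal $(I+x^2(I:I))\cap R$ is a trace ideal.
It contains $x^2$, and hence $x$.

(5)$\implies$(1):
If $x^2\in I$, then $x\in I+x^2(I:I)=I$.
\end{proof}

Our second aim is Theorem \ref{C}.
We begin by listing the trace ideals.

\begin{prop}\label{list}
Let $R$ satisfy $\rtp$.
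A nonzero ideal $I$ is a trace ideal if and only if it is radical and no member of $\Min I$ is invertible.
\end{prop}

\begin{proof}
Let $I$ be a trace ideal.
It is radical, and each $\p\in\Min I$ equals the trace ideal $IR_\p\cap R$.
Hence $\p(R:\p)=\p\ne R$.

Conversely, let $I$ be radical but not a trace ideal.
Then $\tr I\nsubseteq\p$ for some $\p\in\Min I$.
The ideal $\p$ is maximal by Lemma \ref{max}, and $\p R_\p=IR_\p$ is invertible, hence principal.
Suppose that $\p$ is not invertible.
Then $\tr\p=\p$, so
$$
R:\p=\p:\p\subseteq\p R_\p:\p R_\p=R_\p.
$$
Also $R:\p\subseteq R_\m$ for all maximal ideals $\m\ne\p$.
Thus $R:\p=R$, and so $R:\p^2=R$.
This makes $\p^2$ a trace ideal, and $\rtp$ forces $\p^2=\p$.
That is impossible, as $\p R_\p$ is a nonzero principal ideal.
\end{proof}

The other two parts of Theorem \ref{C} come from one finiteness statement.
A \emph{semivaluation} on $R$ is a map $v\colon R\to[0,\infty]$ such that
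$$
v(0)=\infty,\quad v(1)=0,\quad v(xy)=v(x)+v(y),\quad v(x+y)\ge\min\{v(x),v(y)\}.
$$
Its \emph{center} and \emph{support} are the prime ideals on which $v>0$ and $v=\infty$, respectively.
For $0\ne d\in R$, let $X(d)$ be the set of semivaluations with $v(d)=1$.
Each of them extends to $R[1/d]$ by $v(x/d^n)=v(x)-n$.

Let $W$ be a valuation overring in which $d$ is a nonunit.
Then $\q=\sqrt{dW}$ and $\q_0=\bigcap_nd^nW$ are primes of $W$, and $W_\q/\q_0W_\q$ is a valuation domain of rank one.
Its valuation, suitably normalized, induces an element $v_{W,d}$ of $X(d)$ with center $\q\cap R$ and support $\q_0\cap R$.

\begin{prop}\label{fin}
If $R$ satisfies $\rtp$, then $X(d)$ is finite for every nonzero $d\in R$.
\end{prop}

\begin{proof}
If an ideal $J$ contains a power of $d$, then $R:J\subseteq R[1/d]$, and $\rtp$ gives $d\in J(R:J)$.
We apply this to three ideals in turn.

(i) \emph{For distinct $v,v'\in X(d)$ there is $f\in R$ with $v(f)\ge4$ and $v'(f)=1$.}
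Label the two semivaluations $v_1,v_2$ so that $v_1(g)>v_2(g)$ for some $g\in R$.
Choose positive integers $m,n$ with $mv_1(g)\ge n+4$ and $mv_2(g)\le n-4$.
Taking $J=(g^m,d^n)$, we can write
$$
d=g^m\alpha+d^n\beta\qquad\text{with }\alpha,\beta\in R:J.
$$
From $d^n\alpha\in R$ we get $v_1(g^m\alpha)\ge4$, and from $g^m\beta\in R$ we get $v_2(d^n\beta)\ge4$.
As $v_1(d)=v_2(d)=1$, it follows that $v_1(d^n\beta)=v_2(g^m\alpha)=1$.
One of the elements $g^m\alpha,d^n\beta$ of $R$ is the required $f$.

(ii) \emph{For each $v\in X(d)$ there is $h\in R$ with $v(h)\le1$ and $v'(h)\ge3$ for all $v'\in X(d)\setminus\{v\}$.}
The ideal $J=\{f\in R\mid v(f)\ge4\}$ contains $d^4$.
Since $d\in J(R:J)$, some $u\in R:J$ has $v(u)\le-3$.
Put $h=d^4u\in R$, so that $v(h)\le1$.
For $v'\ne v$, the element $f$ of (i) lies in $J$, and $fu\in R$ gives $v'(u)\ge-1$.
Hence $v'(h)\ge3$.

(iii) Suppose that $v_1,v_2,\dots$ are distinct elements of $X(d)$, and choose $h_i$ for $v_i$ as in (ii).
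The ideal
$$
J=\{f\in R\mid v_j(f)\ge3\text{ for all but finitely many }j\}
$$
contains $d^3$ and every $h_i$.
If $u\in R:J$, then $uh_j\in R$, so $v_j(u)\ge-1$ for all $j$.
Thus every element $y$ of $J(R:J)$ has $v_j(y)\ge2$ for all but finitely many $j$.
This contradicts $d\in J(R:J)$.
\end{proof}

\begin{cor}\label{minfin}
Let $R$ satisfy $\rtp$.
Then $\Min A$ is finite for every finitely generated ideal $A$.
If $R$ has the ascending chain condition on primes, then $\spec R$ is noetherian.
\end{cor}

\begin{proof}
We may assume $A=(a_1,\dots,a_r)$ with $r\ge1$ and all $a_i\ne0$.
Let $\p\in\Min A$, and choose a valuation overring $W$ whose maximal ideal contracts to $\p$.
Then $AW=a_iW$ for some $i$.
The center of $v_{W,a_i}$ lies between $A$ and $\p$, so it is $\p$.
Hence every member of $\Min A$ is the center of an element of the finite set $\bigcup_iX(a_i)$.

Suppose that $\spec R$ is not noetherian.
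Then there are finitely generated ideals $A_1\subseteq A_2\subseteq\cdots$ with strictly increasing radicals.
Let $Y_n$ be the set of minimal primes of $A_n$ that do not contain $\bigcup_mA_m$.
It is finite and nonempty, and each member of $Y_{n+1}$ contains a member of $Y_n$.
K\"onig's lemma gives a chain $\p_1\subseteq\p_2\subseteq\cdots$ with $\p_n\in Y_n$.
This chain cannot stabilize, because its union contains every $A_m$.
\end{proof}

The next theorem completes the proof of Theorem \ref{C}.

\begin{thm}\label{cic}
Let $R$ satisfy $\rtp$, and let $\V$ be the set of its valuation overrings of rank one.
Then $R^*=\bigcap_{V\in\V}V$, and this ring is a Pr\"ufer domain of finite character and dimension at most one.
\end{thm}

\begin{proof}
Put $S=\bigcap_{V\in\V}V$, with $S=K$ if $\V$ is empty.
If $0\ne d\in R$ is a nonunit of $V\in\V$, then $v_{V,d}$ determines $V$.
By Proposition \ref{fin}, each nonzero element of $R$, and hence of $K$, is a unit in all but finitely many members of $\V$.

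(i) We show that $R^*=S$.
Valuation domains of rank one are completely integrally closed, so $R^*\subseteq S$.
Let $w\in S$, and choose $0\ne d\in R$ with $dw\in R$.
As $X(d)$ is finite, some nonzero $c\in R$ lies in every nonzero support of an element of $X(d)$.

We claim that $cdw^n\in W$ for all $n\ge0$ and all valuation overrings $W$.
If $d$ is a unit of $W$, then $w\in W$.
Otherwise, let $\q$ and $\q_0$ be as in the definition of $v_{W,d}$.
If $\q_0\ne0$, then $\q_0\cap R\ne0$, so $c\in\q_0\subseteq d^nW$ and $cw^n\in W$.
If $\q_0=0$, then $W_\q\in\V$, so $dw^n\in\q W_\q=\q\subseteq W$.
This proves the claim.

Thus $y=cdw^n$ is integral over $R$, and $R[y]$ is a finitely generated $R$-submodule of $R[1/d]$.
The trace ideal $R:R[y]$ contains a power of $d$, and therefore contains $d$.
We obtain $cd^2w^n\in R$ for all $n$, which means $w\in R^*$.

(ii) Let $V\in\V$ have real valuation $v$ and maximal ideal $\m_V$, and put $\n_V=\m_V\cap S$.
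We show that $\n_V$ is maximal and $S_{\n_V}=V$.
Let $w\in V$, and choose $0\ne d\in R$ with $v(d)>0$ and $dw\in R$.
Let $V_1,\dots,V_r$ be the other members of $\V$ in which $d$ is a nonunit, with valuations $v_1,\dots,v_r$.
The approximation theorem for distinct rank one valuations gives $0\ne z\in K$ with
$$
v(z)>v(d),\qquad v_i(z)\le-2v_i(d)\quad(1\le i\le r).
$$
Apply condition (5) of Theorem \ref{A} to $d$ and the trace ideal $C=\tr(R+Rz)$.
We get
$$
d=\alpha+z\beta+d^2t\qquad\text{with }\alpha,\beta\in R:(R+Rz)\text{ and }t\in C:C\subseteq S.
$$
Set $e=\alpha/d$.
Since $\beta\in R$, the element $1-e=z\beta/d+dt$ lies in $\m_V$.
In particular, $e$ and $ew$ lie in $V$.
Since $z\alpha\in R$, we have $v_i(e)\ge v_i(d)$, so $e$ and $ew$ lie in each $V_i$.
They also lie in the remaining members of $\V$, where $d$ is a unit.
Thus $e,ew\in S$ and $e\notin\n_V$.
It follows that $w=ew/e\in S_{\n_V}$ and $w\equiv ew\pmod{\m_V}$.
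As $w$ was arbitrary, $S_{\n_V}=V$ and $S/\n_V=V/\m_V$.

(iii) Let $\n$ be a nonzero prime of $S$, and take $0\ne a\in\n$.
Let $V_1,\dots,V_r$ now denote the members of $\V$ in which $a$ is a nonunit; note that $r\ge1$.
If $b\in\bigcap_i\n_{V_i}$, then $b^n/a\in S$ for large $n$, so $b\in\n$.
Hence $\n$ contains some $\n_{V_i}$, and equals it by (ii).
So every nonzero prime of $S$ is maximal, the localization at it is a valuation domain, and $a$ lies in only finitely many such primes.
\end{proof}

Our last aim is the classification in dimension one.
It relies on a local-global principle, which holds more generally and is known in the Pr\"ufer case \cite{HP,Lu}.
A domain $R$ is \emph{locally divided} if $\p R_\m=\p R_\p$ whenever $\p$ is a prime contained in a maximal ideal $\m$.
Then $\p R_\m$ is comparable with every ideal of $R_\m$.
Pr\"ufer domains and domains of dimension one are locally divided.

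\begin{prop}\label{lg}
A locally divided domain $R$ satisfies $\rtp$ if and only if $R_\m$ satisfies $\rtp$ for all maximal ideals $\m$ and every principal ideal has finitely many minimal primes.
\end{prop}

\begin{proof}
Necessity follows from Remark \ref{easy}(2) and Corollary \ref{minfin}.
For sufficiency, by Theorem \ref{main} it is enough to show that a $\p$-primary ideal $Q\ne\p$ is not a trace ideal.
Take $p\in\p\setminus Q$.

A prime strictly contained in $\p$ does not contain $Q$.
Comparing the two in $R_\m$ for a maximal ideal $\m\supseteq\p$, we see that it is contained in $Q$.
Hence $\p\in\Min(pR)$.
The other minimal primes of $pR$ are finite in number and comaximal with $\p$, so some $y\in\p$ is congruent to $1$ modulo each of them.
Then $\sqrt{(p,y)}=\p$.
A power $A$ of $(p,y)$ is therefore a finitely generated ideal with $A\subseteq Q$ and $\sqrt A=\p$.

As $R_\p$ satisfies $\rtp$, the trace of $QR_\p$ over $R_\p$ is $\p R_\p$ or $R_\p$.
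In either case there is $u\in K$ with
$$
uQ\subseteq\p R_\p,\qquad uQ\nsubseteq QR_\p.
$$
This is clear in the first case; in the second, $QR_\p=qR_\p$ for some $q$, and we take $u=p/q$.
Choose $s\in R\setminus\p$ with $suA\subseteq R$, and let $\m$ be a maximal ideal.
If $\p\subseteq\m$, then $suQ\subseteq\p R_\p\subseteq R_\m$.
If not, then $A\nsubseteq\m$, so $su\in R_\m$.
Thus $su\in R:Q$, whereas $suQ\nsubseteq Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
By Proposition \ref{lg}, it suffices to prove that a local domain $(R,M)$ of dimension one satisfies $\rtp$ if and only if it satisfies (b).
Put $S=M:M$.

Assume $\rtp$.
If $M$ is invertible, then $R=S$ is a discrete valuation ring and (b) holds.
Otherwise the nonzero trace ideals are $M$ and $R$, and $S=R:M$.
For $w\in R^*$, the trace ideal $R:R[w]$ is nonzero and stable under $w$, so $w\in S$.
Hence $S=R^*$.
This ring is not a field, and each of its maximal ideals contracts to $M$.
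By Theorem \ref{cic}, it is a semilocal Pr\"ufer domain of dimension one, and it is completely integrally closed.
A nonprincipal maximal ideal $\n$ of the semilocal ring $S$ is not invertible, so $S:\n=\n:\n=S$.
Then $R:M\n=(R:M):\n=S$, which shows that $M\n$ is a trace ideal of $R$.
It is nonzero and proper, so $M\n=M$.

Conversely, assume (b).
The ring $S$ satisfies $\rtp$ by Remark \ref{easy}(3) and Proposition \ref{lg}.
Let $I$ be a nonzero ideal of $R$.
By Proposition \ref{list}, the ideal $\tr_S(IS)$ is a finite, possibly empty, product of nonprincipal maximal ideals of $S$.
Since $M(S:IS)\subseteq R:I$, we obtain
$$
\tr_RI\supseteq IM(S:IS)=M\cdot\tr_S(IS)=M.
$$
Thus every nonzero trace ideal of $R$ is $M$ or $R$.
\end{proof}

Finally, Theorem \ref{cic} determines the completely integrally closed members of the class.

\begin{cor}
A completely integrally closed domain satisfies $\rtp$ if and only if it is a Pr\"ufer domain of finite character and dimension at most one.
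\end{cor}

\begin{proof}
Necessity is Theorem \ref{cic}, and sufficiency follows from Remark \ref{easy}(3) and Proposition \ref{lg}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHP}
D. D. Anderson, J. A. Huckaba and I. J. Papick, A note on stable domains, \emph{Houston J. Math.} \textbf{13} (1987).
\bibitem{FHP}
M. Fontana, J. A. Huckaba and I. J. Papick, Domains satisfying the trace property, \emph{J. Algebra} \textbf{107} (1987).
\bibitem{G}
S. Gabelli, Domains with the radical trace property and their complete integral closure, \emph{Comm. Algebra} \textbf{20} (1992).
\bibitem{Gi}
R. Gilmer, \emph{Multiplicative ideal theory}, Marcel Dekker, New York, 1972.
\bibitem{HP}
W. J. Heinzer and I. J. Papick, The radical trace property, \emph{J. Algebra} \textbf{112} (1988).
\bibitem{KLM1}
S. Kabbaj, T. G. Lucas and A. Mimouni, Trace properties and integral domains, in: \emph{Advances in commutative ring theory (Fez, 1997)}, Lecture Notes in Pure and Appl. Math. \textbf{205}, Marcel Dekker, New York, 1999.
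\bibitem{KLM2}
S. Kabbaj, T. G. Lucas and A. Mimouni, Trace properties and pullbacks, \emph{Comm. Algebra} \textbf{31} (2003).
\bibitem{KT}
T. Kobayashi and R. Takahashi, Rings whose ideals are isomorphic to trace ideals, \emph{Math. Nachr.} \textbf{292} (2019).
\bibitem{Lu}
T. G. Lucas, The radical trace property and primary ideals, \emph{J. Algebra} \textbf{184} (1996).
\bibitem{LMc}
T. G. Lucas and D. McNair, Trace properties in rings with zero divisors, \emph{J. Algebra} \textbf{343} (2011).
\bibitem{LM}
T. G. Lucas and A. Mimouni, Trace properties and integral domains, III, \emph{Bull. Korean Math. Soc.} \textbf{59} (2022).
\end{thebibliography}
\end{document}
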